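\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\bary}{bar}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal double-dimer configurations with a prescribed pairing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider double-dimer configurations of a bipartite graph whose paths have to join prescribed pairs of terminals. For a graph in a disc, with non-crossing pairs on the boundary, we prove that the convex hull of these configurations is given by the degree equations and the cut condition. For a graph on a fixed orientable surface, with the terminals on a fixed number of faces, we find a configuration of least weight in polynomial time. The number of pairs is arbitrary in both results.
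\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected simple bipartite graph with $n$ vertices and colour classes $V_1,V_2$. Let $R=\{s_1,t_1,\dots,s_k,t_k\}$, $k\ge1$, be a set of $2k$ vertices of any colours, called terminals. The subject of this paper is the problem
\begin{equation}\label{P}
\min\Big\{\sum_{e\in E}w(e)m(e):\ m\text{ is a configuration}\Big\},
\end{equation}
where $w\in\Z^E$. To define configurations, put $b(v)=1$ for $v\in R$ and $b(v)=2$ otherwise, and consider the degree equations
\begin{equation}\label{deg}
m(\delta(v))=b(v),\qquad v\in V.
\end{equation}
Here $\delta(A)$ is the set of edges with exactly one end in $A$, and a function applied to a set means the sum of its values. A nonnegative integer solution of \eqref{deg} is a vertex-disjoint union of doubled edges, cycles, and $k$ paths ending in $R$. We call it a \emph{configuration} if, for every $i$, one of the paths joins $s_i$ to $t_i$.

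Without the last requirement, \eqref{P} is a transportation problem. We take the pairing into account by passing to a least gradient problem on the dual graph,
\begin{equation}\label{LG}
\min\Big\{\sum_{e\in E}\big(\Lambda\,|\nabla x|(e)+w(e)\,m_x(e)\big):\ x\colon\{\text{faces}\}\to T\times\R\Big\},
\end{equation}
where $T$ is a tree and $x$ is prescribed at one face. The notation is explained in Section \ref{s:rel}. The real component of $x$ is a stream function for the flow $m_x$, and the tree component keeps track of the paths. In Section \ref{s:lg} we prove an exact coarea formula for \eqref{LG}. With its help we answer the following questions.

1) Which linear inequalities describe the convex hull of the configurations, when $G$ lies in a disc with $R$ on the boundary? By Theorem \ref{t:disc}, for non-crossing pairs it is enough to add the cut condition to \eqref{deg} and $m\ge0$. The same theorem gives an existence criterion of Hall type.

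2) Can \eqref{P} be solved in time polynomial in the number of pairs? By Theorem \ref{t:surf} it can, whenever $G$ has bounded orientable genus and the terminals lie on a bounded number of faces. There is no restriction on the pairing, and the weights are written in binary.

Section \ref{s:ex} shows that the first result fails for non-bipartite graphs, and that the problem is NP-hard if the number of faces is not bounded.

The generating function of the configurations in a disc has been studied extensively. It is the pairing partition function of Kenyon and Wilson \cite{KW1}, and also Lam's version \cite{La1} of the Temperley--Lieb immanants of Rhoades and Skandera \cite{RSk}. Question 1) asks for its Newton polytope, and \eqref{P} is its tropicalization. The formulas of \cite{KW1} have, in general, exponentially many terms in $k$. They reduce to a determinant for the special class of tripartite pairings \cite{KW2}. The cost of evaluating Temperley--Lieb immanants is the subject of \cite{TL}, which asks whether it is polynomial for pairings with logarithmically many short arcs. Lam \cite{La1,La2} described, in terms of positroids, which of these functions vanish identically. Our criterion of Hall type answers the same question directly in terms of the graph.

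The existence of a configuration is closely related to the linkage problem for alternating paths in the theory of matching minors. Giannopoulou and Wiederrecht \cite{GW} solved that problem for two pairs. Giannopoulou, Kreutzer and Wiederrecht \cite{GKW} solved it for a fixed number of pairs in graphs of bounded perfect matching width. For ordinary disjoint paths, existence with arbitrarily many pairs was settled by Robertson and Seymour \cite{RS} in a disc, and by Schrijver \cite{Sc1} in plane graphs with the terminals on a fixed number of faces. None of these results involves weights. As far as we know, neither a linear description nor an algorithm for \eqref{P} polynomial in $k$ was available, even in a disc.

Several ideas in the proof come from earlier work. A planar flow is replaced by a scalar potential in \cite{Ha} for networks and in \cite{Th} for tilings. In the continuum this turns a minimal flow problem into a least gradient problem, see \cite{GRS}. Group-valued labellings, and the enumeration of their classes, are taken from Schrijver \cite{Sc2}. Maps from the dual of a web to a building appear in \cite{FKK}. Our rounding and our descent method are variants of the Lov\'asz extension and of steepest descent in Hirai's theory of L-convex functions on trees and buildings \cite{Hi1,Hi2}. We prove the forms that we need.

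\section{From configurations to a least gradient problem}\label{s:rel}

We first describe the target space. Let
$$\Gamma=\langle\gamma_1,\dots,\gamma_k\mid \gamma_1^2=\dots=\gamma_k^2=1\rangle .$$
Joining $u$ to $u\gamma_i$ by an edge of length one, for all $u\in\Gamma$ and all $i$, we obtain a locally finite metric tree $(T,d)$. The group $\Gamma$ acts on it from the left by isometries. We write $|u|=d(1,u)$ for the word length, whose parity is a homomorphism to $\Z/2\Z$. We set
$$X=T\times\R,\qquad \rho\big((v,z),(v',z')\big)=\max\{d(v,v'),|z-z'|\},$$
and denote by $z(x)$ the real component of $x\in X$. The set
$$H=\{(u,c)\in\Gamma\times\Z:\ c\equiv|u| \pmod 2\}\subset X$$
is a subgroup of $\Gamma\times\Z$ with identity $\one=(1,0)$. It acts isometrically on $X$ by $(u,c)(v,z)=(uv,c+z)$. The function $\|a\|=\rho(\one,a)$ on $H$ is subadditive, and $\|a^{-1}\|=\|a\|$. We call $a=(u,c)$ \emph{positive} if $|u|\le c$, that is, if $\|a\|=z(a)$. Products of positive elements are positive.

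\begin{definition}
Let $D$ be a weakly connected digraph with node set $\cF$, arc set $E$ and base node $o$. Loops and parallel arcs are allowed, and the arc $e$ goes from $e^-$ to $e^+$. A \emph{labelling} is a map $\alpha\colon E\to H$. It is \emph{positive} if all its values are. A \emph{potential} is a map $x\colon\cF\to X$ with $x_o=\one$. It is \emph{integral} if its values lie in $H$. The \emph{class} of $\alpha$ consists of the labellings
$$\alpha^x(e)=x_{e^-}^{-1}\,\alpha(e)\,x_{e^+},\qquad x\text{ an integral potential}.$$
\end{definition}

Since $(\alpha^x)^y=\alpha^{xy}$, the classes partition the labellings. A walk $Q$ may use arcs in both directions, unless it is called directed. We write $\alpha(Q)$ for the product of the labels along $Q$, where an arc used backwards contributes the inverse. The same notation is used for maps $\varphi\colon E\to\Gamma$. If $Q$ goes from $F$ to $F'$, then $\alpha^x(Q)=x_F^{-1}\alpha(Q)x_{F'}$.

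For a labelling $\alpha$ and any potential $x$ we define
\begin{gather*}
|\nabla x|(e)=\rho\big(x_{e^-},\alpha(e)x_{e^+}\big),\qquad m_x(e)=z(\alpha(e))+z(x_{e^+})-z(x_{e^-}),\\
\cE_\alpha(x)=\sum_{e\in E}\big(\Lambda|\nabla x|(e)+w(e)m_x(e)\big),
\end{gather*}
where $\Lambda$ is a positive integer. This is the functional in \eqref{LG}. Always $|m_x|\le|\nabla x|$. If $x$ is integral and $\beta=\alpha^x$, then $|\nabla x|(e)=\|\beta(e)\|$ and $m_x=z\circ\beta$. In that case $\cE_\alpha(x)$ equals
$$\cE(\beta):=\Lambda\|\beta\|+\sum_{e\in E}w(e)z(\beta(e)),\qquad\text{where }\ \|\beta\|=\sum_{e\in E}\|\beta(e)\|.$$
With $\omega=\max\{1,\max_e|w(e)|\}$ we have
\begin{equation}\label{coerc}
(\Lambda-\omega)\|\beta\|\le\cE(\beta)\le(\Lambda+\omega)\|\beta\|.
\end{equation}

Now let $G$ be embedded in a closed oriented surface $\Sigma$, with all faces open discs. We take for $D$ the dual graph $G^*$. The arc dual to $e$, also denoted by $e$, goes from the left face to the right face when $e$ is traversed from $V_1$ to $V_2$. As $G$ is bipartite, the arcs dual to the edges at a vertex $v$ form a directed closed walk $\partial v$. In particular $G^*$ is strongly connected.

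We call a labelling $\alpha$ of $G^*$ \emph{admissible} if $\alpha(\partial v)=(1,2)$ for $v\notin R$, while for $v\in\{s_i,t_i\}$ we have $\alpha(\partial v)=(u\gamma_iu^{-1},1)$ with some $u\in\Gamma$. These conditions are invariant under conjugation. Hence they do not depend on the starting point of $\partial v$, and they hold in the whole class of $\alpha$. They imply that $z\circ\alpha$ satisfies \eqref{deg}.

Cycles of $G$ are even. Doubling every second edge of each cycle, in the two complementary ways, we write any configuration as the mean of two configurations without cycles. So if the minimum in \eqref{P} exists, it is attained without cycles. For a configuration $m$ without cycles we put
$$\alpha_m(e)=\begin{cases}(\gamma_i,1)&\text{if $e$ lies on the path from $s_i$ to $t_i$},\\ (1,m(e))&\text{if }m(e)\in\{0,2\}.\end{cases}$$
This labelling is admissible and positive, and $z\circ\alpha_m=m$. The two minimization problems are related as follows.

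\begin{theorem}\label{t:rel}
Let $\Lambda=3n\omega$, let $m$ be a configuration without cycles, and let $\beta$ minimize $\cE$ in the class of $\alpha_m$. Then $z\circ\beta$ is a configuration, and its weight is at most the weight of $m$.
\end{theorem}

The proof rests on the following observation.

\begin{proposition}\label{p:conf}
If $\beta$ is admissible and positive, then $z\circ\beta$ is a configuration.
\end{proposition}

\begin{proof}
The function $m=z\circ\beta$ is a nonnegative integer solution of \eqref{deg}. If $m(e)=0$, then $\beta(e)=\one$. If $m(e)=1$, then $\beta(e)=(\gamma_j,1)$ for some $j$. Consider one of the paths of $m$. At an inner vertex, admissibility gives $\gamma_j\gamma_{j'}=1$ for the letters of the two incident edges. Thus all edges of the path carry the same letter $\gamma_j$. If an end of the path belongs to $\{s_i,t_i\}$, then $\gamma_j$ is conjugate to $\gamma_i$. Passing to the abelianization $(\Z/2\Z)^k$ of $\Gamma$, we get $i=j$. Hence the ends are $s_j$ and $t_j$.
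\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rel}]
Put $N=n-k$. Summing \eqref{deg} gives $\sum_ez(\beta(e))=N$. So $\|\beta\|\ge N$, with equality exactly when $\beta$ is positive. If $\beta$ were not positive, \eqref{coerc} would give
$$\cE(\beta)\ge(\Lambda-\omega)(N+1)>(\Lambda+\omega)N\ge\cE(\alpha_m),$$
contrary to minimality. Thus $\beta$ is positive, and $z\circ\beta$ is a configuration by Proposition \ref{p:conf}. Since $\|\beta\|=\|\alpha_m\|$, the inequality $\cE(\beta)\le\cE(\alpha_m)$ is the required inequality between the weights.
\end{proof}

\subsection{Arc systems}\label{ss:arcs}
We need a way to write down the class of $\alpha_m$ without knowing $m$. Let $F_1,\dots,F_h$ be faces whose boundaries cover $R$. We assign each terminal to one incident face $F_j$, and we discard the faces that receive no terminal. We choose pairwise disjoint closed discs $B_j$, each contained in $F_j$ except that its boundary passes through the terminals assigned to $F_j$. Let $\Sigma_0$ be $\Sigma$ with the interiors of these discs removed. Then $G\subset\Sigma_0$ and $G\cap\partial\Sigma_0=R$. We draw $G^*$ so that $G^*\cap B_j$ is a star centred at the node $F_j$, and we take $o=F_1$.

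An \emph{arc system} $\cC$ consists of disjoint simple arcs $C_1,\dots,C_k$ in $\Sigma_0$, where $C_i$ joins $s_i$ to $t_i$ and meets $\partial\Sigma_0$ only at its ends. All curves are piecewise linear and in general position. An isotopy always means an isotopy of $\Sigma_0$ fixing $\partial\Sigma_0$ pointwise.

For a curve $Q$ in $\Sigma\setminus R$, let $\varphi_\cC(Q)\in\Gamma$ be the word obtained by writing $\gamma_i$ at each crossing of $Q$ with $C_i$. Applied to the arcs of $G^*$, this gives a map $\varphi_\cC\colon E\to\Gamma$. A generic homotopy of $Q$ in $\Sigma\setminus R$ with fixed ends only inserts or deletes factors $\gamma_i\gamma_i$, so it preserves $\varphi_\cC(Q)$. This has two consequences.

(a) We have $\varphi_\cC(\partial v)=1$ for $v\notin R$, and $\varphi_\cC(\partial v)$ is conjugate to $\gamma_i$ for $v\in\{s_i,t_i\}$. Indeed, $\partial v$ is freely homotopic in $\Sigma\setminus R$ to a small circle around $v$.

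(b) If $\cC$ and $\cC'$ are isotopic, then $\varphi_\cC(Q)=\varphi_{\cC'}(Q)$ for all closed walks $Q$ at $o$. Indeed, the isotopy, extended by the identity on the discs, moves $Q$ within its homotopy class.

The paths of a configuration $m$ without cycles form an arc system $\cP$, and $\varphi_\cP$ is the first component of $\alpha_m$.

\section{Analysis of the least gradient problem with values in $T\times\R$}\label{s:lg}

No embedding is used in this section. We fix a weakly connected digraph $D$ and a labelling $\alpha$ with first component $\varphi\colon E\to\Gamma$. For $m\in\R^E$ and a walk $Q$, let $m(Q)$ be the sum of $m$ along $Q$, with multiplicities and without signs.

\begin{theorem}\label{t:lg}
1) The convex hull of the vectors $z\circ\beta$, where $\beta$ runs over the positive labellings in the class of $\alpha$, is the set of all $m\in\R_{\ge0}^E$ such that
\begin{align}
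&m(e)=z(\alpha(e))+\zeta_{e^+}-\zeta_{e^-}\quad\text{for some }\zeta\in\R^\cF\text{ and all }e\in E,\label{cob}\\
&m(Q)\ge|\varphi(Q)|\quad\text{for every closed walk $Q$ at $o$}.\label{walk}
\end{align}

2) If $D$ is strongly connected, then the class of $\alpha$ contains a positive labelling if and only if $\alpha(Q)$ is positive for every directed closed walk $Q$ at $o$.

3) If $\Lambda\ge3\omega$, then a minimizer of $\cE$ in the class of $\alpha$ can be found in time polynomial in $|E|$, $k$, $\|\alpha\|$ and $\log\Lambda$.
\end{theorem}

The proof needs two lemmas. The first rounds potentials and the second constructs them.

\subsection{A coarea formula}

\begin{lemma}\label{l:round}
There are maps $r_\theta\colon X\to H$, $\theta\in[0,1)$, which fix every point of $H$, commute with the action of $H$, and satisfy
$$\int_0^1z(r_\theta x)\,d\theta=z(x),\qquad\int_0^1\rho(r_\theta x,r_\theta x')\,d\theta=\rho(x,x')$$
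for all $x,x'\in X$. For each $x$, the map $\theta\mapsto r_\theta x$ is a right-continuous step function with at most two jumps.
\end{lemma}

\begin{proof}
By a \emph{chart} we mean an isometric map $\xi\colon S\to\R$, where $S\subset T$ is a geodesic segment between two vertices, such that $\xi(u)\in|u|+2\Z$ for each vertex $u\in S$. Any two points of $T$ lie in the domain of a chart. Given $x=(v,z)$, we take a chart containing $v$ and put
$$p=\frac{z+\xi(v)}2,\quad q=\frac{z-\xi(v)}2,\qquad p_\theta=\lfloor p+\theta\rfloor,\quad q_\theta=\lfloor q+\theta\rfloor,$$
$$r_\theta x=\big(\xi^{-1}(p_\theta-q_\theta),\ p_\theta+q_\theta\big).$$
The integer $p_\theta-q_\theta$ differs from $p-q=\xi(v)$ by less than one. So it is the coordinate of a vertex of the smallest closed cell (vertex or edge) containing $v$. It has the parity of $p_\theta+q_\theta$, hence $r_\theta x\in H$.

On that cell, any other chart has the form $\pm\xi+2j$ with $j\in\Z$. It replaces $(p,q)$ by $(p+j,q-j)$ or by $(q+j,p-j)$, and leads to the same point $r_\theta x$. Thus $r_\theta$ is well defined.

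If $x\in H$, then $p$ and $q$ are integers, and $r_\theta x=x$. If $a=(u,c)\in H$, then $uy\mapsto\xi(y)+c$ is a chart on $uS$, because $c\equiv|u|\pmod 2$. In this chart $ax$ has coordinates $(p+c,q)$. Therefore $r_\theta(ax)=a\,r_\theta x$.

Finally, in a common chart for $x$ and $x'$ we have $\rho(x,x')=|p-p'|+|q-q'|$, and likewise for the rounded points. The two integral identities now follow from
$$\int_0^1\lfloor p+\theta\rfloor\,d\theta=p,\qquad\int_0^1\big|\lfloor p+\theta\rfloor-\lfloor p'+\theta\rfloor\big|\,d\theta=|p-p'|.$$
Each of $p_\theta$ and $q_\theta$ jumps at most once.
\end{proof}

We apply $r_\theta$ to a potential $x$ at all nodes, with the same $\theta$. This yields at most $2|\cF|+1$ different integral potentials $r_\theta x$. Since $\alpha(e)\,r_\theta x_{e^+}=r_\theta(\alpha(e)x_{e^+})$, we obtain the coarea formula
\begin{equation}\label{coarea}
|\nabla x|=\int_0^1|\nabla(r_\theta x)|\,d\theta,\quad m_x=\int_0^1m_{r_\theta x}\,d\theta,\quad \cE_\alpha(x)=\int_0^1\cE(\alpha^{r_\theta x})\,d\theta .
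\end{equation}

\begin{corollary}\label{c:round}
Let $x_F=(v_F,\zeta_F)$ be a potential such that
\begin{equation}\label{lip}
d\big(v_{e^-},\varphi(e)v_{e^+}\big)\le m_x(e)\quad\text{for all }e\in E.
\end{equation}
Then $m_x$ is a convex combination of vectors $z\circ\beta$, with $\beta$ positive and in the class of $\alpha$.
\end{corollary}

\begin{proof}
Condition \eqref{lip} means that $|\nabla x|=m_x$. By \eqref{coarea}, the nonnegative function $|\nabla(r_\theta x)|-m_{r_\theta x}$ of $\theta$ has integral zero on each arc. So $\alpha^{r_\theta x}$ is positive for almost every $\theta$, and the second identity in \eqref{coarea} gives the combination.
\end{proof}

\subsection{Positive labellings}

\begin{lemma}\label{l:cone}
Let $f(y)=\sup_i\,(d(y,y_i)+c_i)$, for a nonempty family of points $y_i\in T$ and numbers $c_i$. If $f$ is finite at one point, then $f=d(\cdot,v)+c$ for some $v\in T$ and $c\in\R$.
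\end{lemma}

\begin{proof}
The function $f$ is $1$-Lipschitz and has compact sublevel sets. Let it attain its minimum $c$ at $v$. Then $f\le d(\cdot,v)+c$. Take $y\ne v$ and $0<\varepsilon<d(v,y)$, and let $y'$ be the point of the segment $[v,y]$ at distance $\varepsilon$ from $v$. As $f(y')\ge c$, there is $i$ with $d(y',y_i)+c_i>c-\varepsilon$. Since $T$ is a tree, $y'$ lies on $[v,y_i]$ or on $[y,y_i]$. In the first case $f(v)>c$, which is impossible. Hence
$$f(y)\ge d(y,y')+d(y',y_i)+c_i>d(y,v)+c-2\varepsilon .$$
We let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lg}, part 1)]
Let $\beta$ be positive and in the class of $\alpha$. Then $m=z\circ\beta$ is nonnegative and satisfies \eqref{cob}. For a closed walk $Q$ at $o$ we have $\alpha(Q)=\beta(Q)$, so $|\varphi(Q)|\le\|\beta(Q)\|\le m(Q)$. All these conditions pass to convex combinations.

Conversely, let $m\ge0$ satisfy \eqref{cob} and \eqref{walk}. We may assume $\zeta_o=0$. For $F\in\cF$ and $y\in T$ we define
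$$f_F(y)=\sup\{d(y,\varphi(Q))-m(Q):\ Q\text{ is a walk from $F$ to $o$}\}.$$
The empty walk and \eqref{walk} show that $f_o=d(\cdot,1)$. Putting the arc $e$, or its reverse, in front of a walk, we get
\begin{equation}\label{two}
f_{e^-}(\varphi(e)y)\ge f_{e^+}(y)-m(e),\qquad f_{e^+}(y)\ge f_{e^-}(\varphi(e)y)-m(e).
\end{equation}
As $D$ is connected, all $f_F$ are finite. Lemma \ref{l:cone} gives $f_F=d(\cdot,v_F)+c_F$, with $v_o=1$. Let $\ell=d(v_{e^-},\varphi(e)v_{e^+})$. We insert $y=\varphi(e)^{-1}v_{e^-}$ in the first inequality of \eqref{two} and $y=v_{e^+}$ in the second:
$$c_{e^-}\ge\ell+c_{e^+}-m(e),\qquad c_{e^+}\ge\ell+c_{e^-}-m(e).$$
Adding them gives $\ell\le m(e)$. So the potential $x_F=(v_F,\zeta_F)$, for which $m_x=m$, satisfies \eqref{lip}. Corollary \ref{c:round} completes the proof.
\end{proof}

\begin{proof}[Proof of part 2)]
The condition is necessary because products of positive elements are positive. Assume that it holds, and define
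$$f_F(y)=\sup\{d(y,\varphi(Q)^{-1})-z(\alpha(Q)):\ Q\text{ is a directed walk from $o$ to $F$}\}.$$
By assumption $f_o=d(\cdot,1)$. Appending the arc $e$ to a walk gives
$$f_{e^+}(y)\ge f_{e^-}(\varphi(e)y)-z(\alpha(e)).$$
Since $D$ is strongly connected, each supremum is taken over a nonempty set and is finite. Thus $f_F=d(\cdot,v_F)+\zeta_F$, with $(v_o,\zeta_o)=\one$. At $y=v_{e^+}$, the last inequality is \eqref{lip} for the potential $x_F=(v_F,\zeta_F)$. We apply Corollary \ref{c:round} again.
\end{proof}

\subsection{Computation of a minimizer}
We use two standard facts about complete CAT(0) spaces, and in particular about $T$. First, if $c,c'\colon[0,1]\to T$ are geodesics of constant speed, then $t\mapsto d(c(t),c'(t))$ is convex, see \cite[Proposition II.2.2]{BH}. Second, let $\bary\mu$ be the barycentre of a finitely supported probability measure $\mu$, that is, the unique minimizer of $v\mapsto\int d(v,y)^2\,d\mu(y)$. It commutes with isometries, and by \cite[Theorem 6.3]{St}
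\begin{equation}\label{sturm}
d(\bary\mu,\bary\nu)\le W_1(\mu,\nu),
\end{equation}
where $W_1(\mu,\nu)$ is the least value of $\int d(y,y')\,d\pi$ over the couplings $\pi$ of $\mu$ and $\nu$.

\begin{proof}[Proof of part 3)]
By \eqref{coerc}, the values of $\cE$ are nonnegative integers, so its minimum $\cE^*$ over the class is attained. Also by \eqref{coerc},
\begin{equation}\label{size}
\cE(\beta)\le\cE(\alpha)\quad\Longrightarrow\quad\|\beta\|\le2\|\alpha\|.
\end{equation}
Put $L=4\|\alpha\|+1$. Given $\beta$ in the class with $\cE(\beta)\le\cE(\alpha)$, we shall find in polynomial time $\beta'$ in the class such that
\begin{equation}\label{gap}
\cE(\beta')-\cE^*\le(1-1/L)\,(\cE(\beta)-\cE^*).
\end{equation}
This suffices. Indeed, $\cE(\alpha)-\cE^*<\Lambda L$, so starting from $\alpha$ we reach a minimizer after $\lceil L\ln(\Lambda L)\rceil$ steps, and \eqref{size} bounds all intermediate labellings.

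Let $\beta^*=\beta^y$ be a minimizer. From $y_{e^-}\beta^*(e)=\beta(e)y_{e^+}$ we see that $\|y_{e^+}\|$ and $\|y_{e^-}\|$ differ by at most $\|\beta(e)\|+\|\beta^*(e)\|$. Summing along a path from $o$ and using \eqref{size}, we get $\|y_F\|\le L$ for all $F$. Let $x^t_F$, $t\in[0,1]$, move from $\one$ to $y_F$, along a geodesic of constant speed in each factor of $X$. The function $t\mapsto\cE_\beta(x^t)$ is convex. So the potential $x=x^{1/L}$ satisfies
\begin{equation}\label{near}
\cE_\beta(x)\le(1-1/L)\,\cE(\beta)+\cE^*/L,
\end{equation}
and its tree components lie within distance one of the vertex $1$.

Let $\psi$ be the first component of $\beta$. We consider the following problem. Its unknowns are numbers $\zeta_F$ and probability measures $\mu_F$ on $\{1,\gamma_1,\dots,\gamma_k\}$, where $\zeta_o=0$ and $\mu_o$ is concentrated at $1$. With $m(e)=z(\beta(e))+\zeta_{e^+}-\zeta_{e^-}$, we minimize
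\begin{equation}\label{LP}
\sum_{e\in E}\Big(\Lambda\max\big\{W_1\big(\mu_{e^-},\psi(e)_*\mu_{e^+}\big),\,|m(e)|\big\}+w(e)m(e)\Big).
\end{equation}
After we add, for each arc, variables for a coupling and for the maximum, this is a linear program of polynomial size. It is feasible, and its objective is nonnegative.

Its value is at most $\cE_\beta(x)$. To see this, assign to $v\in T$ the probability measure $\mu^v$ with barycentre $v$ on the vertices of the smallest closed cell containing $v$. This assignment commutes with $\Gamma$. In a chart, $\mu^v$ is the law of $\lfloor\xi(v)+\theta\rfloor$ for uniform $\theta\in[0,1)$. Using the same chart and the same $\theta$ for two points, we get $W_1(\mu^v,\mu^{v'})\le d(v,v')$. Thus $x$ gives a feasible point at which \eqref{LP} is at most $\cE_\beta(x)$.

We compute a rational optimal solution of \eqref{LP} and set $x'_F=(\bary\mu_F,\zeta_F)$. The barycentres are explicit. If $\mu_F(\gamma_i)-\sum_{j\ne i}\mu_F(\gamma_j)$ is positive for some $i$, then $\bary\mu_F$ lies at this distance from $1$ on the edge $[1,\gamma_i]$. Otherwise it equals $1$. By \eqref{sturm} we have $\cE_\beta(x')\le\cE_\beta(x)$. Finally, let $\beta'$ be the best of the at most $2|\cF|+1$ labellings $\beta^{r_\theta x'}$. By \eqref{coarea} we have $\cE(\beta')\le\cE_\beta(x')$, and \eqref{gap} follows from \eqref{near}.
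\end{proof}

\section{Configurations in a disc}\label{s:disc}

Here $G$ is drawn in a closed disc and meets its boundary exactly in $R$. If two pairs alternate along the boundary, there is no configuration. So we assume that the pairs are \emph{non-crossing}, which means that no two of them alternate.

For $A\subseteq V$, let $\sigma(A)$ be the number of pairs with exactly one terminal in $A$, and let $\Delta(A)=b(A\cap V_1)-b(A\cap V_2)$. We call $A$ \emph{closed} if it contains all neighbours of $A\cap V_2$. Every real solution $m$ of \eqref{deg} satisfies
\begin{equation}\label{closed}
m(\delta(A))=\Delta(A)\quad\text{for closed }A.
\end{equation}

\begin{theorem}\label{t:disc}
Let $G$ be a connected bipartite graph in a disc, with non-crossing pairs of terminals on the boundary.

1) The convex hull of the configurations is the set of all $m\in\R^E_{\ge0}$ which satisfy \eqref{deg} and the cut condition
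\begin{equation}\label{cut}
m(\delta(A))\ge\sigma(A)\quad\text{for all }A\subseteq V.
\end{equation}

2) A configuration exists if and only if $\Delta(V)=0$ and $\Delta(A)\ge\sigma(A)$ for every closed set $A$.
\end{theorem}

\subsection{Proof of Theorem \ref{t:disc}}
A configuration satisfies \eqref{cut}, because its paths are disjoint. Together with \eqref{closed}, this gives one inclusion in 1) and the necessity in 2). If $\Delta(V)\neq0$, then \eqref{deg} has no real solution and there is nothing more to prove. So let $\Delta(V)=0$. We use subsection \ref{ss:arcs}, where now $\Sigma$ is the sphere, $h=1$, and $\Sigma_0$ is the given disc.

\emph{Step 1.} We construct an admissible labelling. Since the pairs are non-crossing, there is an arc system $\cC$. Let $\varphi=\varphi_\cC$. By (a), the numbers
$$b'(v)=\frac12\Big(b(v)-\sum_{e\in\delta(v)}|\varphi(e)|\Big)$$
are integers, and $b'(V_1)=b'(V_2)$. Removing the leaves of a spanning tree one at a time, we find $m'\in\Z^E$, supported on this tree, with $m'(\delta(v))=b'(v)$ for all $v$. Then
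$$\alpha(e)=\big(\varphi(e),\,|\varphi(e)|+2m'(e)\big)$$
is a labelling, and it is admissible by (a).

\emph{Step 2.} We compute $\varphi$ on cycles. A closed walk in $G^*$ that avoids $o$ lies in the interior of $\Sigma_0$. It is contractible in $\Sigma\setminus R$, so $\varphi$ takes the value $1$ on it.

Let $Q$ be a simple cycle of $G^*$, possibly a loop. It is a Jordan curve, and its edge set is $\delta(A)$, where $A$ is the set of vertices on either one of its sides. We claim that if $Q$ starts at $o$, then
\begin{equation}\label{word}
|\varphi(Q)|=\sigma(A).
\end{equation}
Indeed, $Q$ crosses $\partial\Sigma_0$ twice. One of the two boundary intervals between the crossings, call it $I$, satisfies $I\cap R=A\cap R$. We move the part of $Q$ inside $\Sigma_0$ close to $I$ by a homotopy. This shows that $\varphi(Q)$ is the product of the letters of the terminals in $I$, taken in their order. If both terminals of a pair lie in $I$, then the terminals between them are paired among themselves. So the letters that occur twice cancel, beginning with the innermost ones. There remain $\sigma(A)$ different letters, and they form a reduced word.

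\emph{Step 3.} We prove 1). Let $m\ge0$ satisfy \eqref{deg} and \eqref{cut}. The function $m-z\circ\alpha$ sums to zero around every vertex. So it is a circulation in $G$ oriented from $V_1$ to $V_2$. A circulation in a plane graph is a linear combination of face boundaries, which gives \eqref{cob}.

To check \eqref{walk}, we split a closed walk $Q$ at its visits to $o$. By subadditivity of the word length, we may assume that $Q$ visits $o$ only at its ends. Erasing a closed subwalk that avoids $o$ keeps $\varphi(Q)$ and does not increase $m(Q)$. After all such erasures, either $Q$ runs forth and back along one arc and $\varphi(Q)=1$, or $Q$ is a simple cycle. In the latter case \eqref{cut} and \eqref{word} give $m(Q)\ge|\varphi(Q)|$.

By Theorem \ref{t:lg}, part 1), and Proposition \ref{p:conf}, $m$ is a convex combination of configurations.

\emph{Step 4.} We prove the sufficiency in 2). Let $Q$ be a simple directed cycle of $G^*$. All edges crossed by $Q$ have their ends from $V_1$ on the same side of $Q$. The set $A$ of vertices on that side is closed. Applying \eqref{closed} to $z\circ\alpha$, we get
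$$z(\alpha(Q))=\Delta(A)\ge\sigma(A)\ge0.$$
By Step 2, $\alpha(Q)$ is positive if $Q$ starts at $o$, and it is positive and central in $H$ if $Q$ avoids $o$. An arbitrary directed closed walk at $o$ becomes a concatenation of simple directed cycles at $o$ after successive erasure of simple directed cycles avoiding $o$. Hence its label is a product of positive elements. Theorem \ref{t:lg}, part 2), and Proposition \ref{p:conf} give a configuration. \qed

\subsection{A linear program of polynomial size}

\begin{corollary}\label{c:flow}
Under the assumptions of Theorem \ref{t:disc}, a solution $m\in\R^E$ of \eqref{deg} lies in the convex hull of the configurations if and only if there are real unit flows $f_i$ from $s_i$ to $t_i$, $i=1,\dots,k$, with $\sum_i|f_i(e)|\le m(e)$ for every edge $e$. Thus \eqref{P} is a linear program with $O(k|E|)$ variables and constraints.
\end{corollary}

\begin{proof}
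The solutions of \eqref{deg} that admit such flows form a convex set containing all configurations. They are nonnegative and satisfy \eqref{cut}.
\end{proof}

An optimal configuration is obtained as a vertex of this polytope, by minimizing first the weight and then the coordinates of $m$ one after another.

\section{Configurations on a surface}\label{s:surf}

With several faces, or with positive genus, more than one class of labellings may occur. We show that a list of polynomially many classes suffices, however large $k$ is.

\begin{theorem}\label{t:surf}
Let $G$ be a connected bipartite graph with $n$ vertices, given with a cellular embedding in a closed orientable surface of genus $g$ and with $h$ faces whose boundaries contain all terminals. For any number of pairs and any $w\in\Z^E$, one can find a solution of \eqref{P}, or decide that there is no configuration, in time
$$n^{O(g+h)}\,(1+\log\omega)^{O(1)}.$$
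\end{theorem}

\subsection{Proof of Theorem \ref{t:surf}}
The case $g=0$, $h=1$ is covered by Corollary \ref{c:flow}, so we exclude it. Suppose that \eqref{P} has a solution. We fix a solution $m$ without cycles, and denote by $\cP$ the arc system formed by its paths. Our aim is to list, without knowing $m$, a labelling from the class of $\alpha_m$.

\emph{Step 1.} We triangulate $\Sigma_0$ with few triangles. Choose points $p_j\in\partial B_j$ outside $G\cup G^*$. We cut $\Sigma_0$ into a polygon along $2g+h-1$ arcs with ends in $\{p_1,\dots,p_h\}$, and we divide this polygon, which has $4g+3h-2\ge4$ sides, by diagonals. The resulting triangulation has the vertices $p_j$, the boundary edges $\partial B_j$, and $6g+4h-6$ inner edges.

The cutting arcs are given by the usual tree--cotree construction (see \cite{Ep}) in a subdivision of $\Sigma_0$ containing $G$ and $G^*\cap\Sigma_0$. Each of them runs at most twice along each edge of the subdivision. The diagonals can be drawn along the boundary of the polygon. So the construction takes polynomial time, and the inner edges cross $G\cup G^*$ at most $M=n^{O(1)}$ times in total.

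\emph{Step 2.} Let $\cC$ be an arc system isotopic to $\cP$ with the fewest crossings with the inner edges. This number is at most $M$. The inner edges cut $\cC$ into segments, each lying in a triangle. No segment has both ends on the same inner side of its triangle. Otherwise an innermost such segment could be pushed across that side, removing two crossings.

A segment with both ends on the same boundary side is a whole arc $C_i$. In this case we call the pair $i$ \emph{short}. All other segments join different sides of a triangle. Given points on the sides of a triangle, there is at most one way to match them by disjoint segments joining different sides. Consequently, $\cC$ is determined up to isotopy by the set of short pairs and by the numbers of crossings with the $6g+4h-6$ inner edges.

\emph{Step 3.} We show that there are few possibilities for the set of short pairs. If $s_i$ and $t_i$ lie on the same circle $\partial B_j$, let $I_i$ be the closed interval of $\partial B_j\setminus\{p_j\}$ between them. We call such a pair \emph{reducible} if the terminals in $I_i$ are paired among themselves without crossings. This notion does not depend on $\cC$. The intervals of two reducible pairs are nested or disjoint.

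A short pair $i$ is reducible, and all pairs in $I_i$ are short, because their arcs are enclosed by $C_i\cup I_i$. We call a pair \emph{critical} if it is reducible and not short, and its interval is minimal under inclusion among such pairs. Then the short pairs are exactly the reducible pairs whose interval contains the interval of no critical pair. We claim that the number $c$ of critical pairs satisfies
\begin{equation}\label{crit}
c\le2g+2h-2.
\end{equation}

Let $c\ge1$. The intervals of the critical pairs are disjoint, so the corresponding simple closed curves $C_i\cup I_i$ are disjoint. We cut $\Sigma$ along them. Call a piece \emph{marked} if it contains the interior of some $B_j$. There are at most $h$ marked pieces, and each of the $c$ curves borders one of them along $I_i$. Hence the Euler characteristics of the marked pieces add up to at most $2h-c$.

Suppose that an unmarked piece is a disc, bounded by $C_i\cup I_i$. This disc lies in $\Sigma_0$ and meets $\partial\Sigma_0$ only in $I_i$. By an isotopy supported near the disc, we shrink it, together with the arcs inside it, into a thin collar of $I_i$. This removes all crossings of $C_i$ with the inner edges and creates no new crossings. Since $i$ is not short, $C_i$ had at least one crossing, which contradicts the choice of $\cC$. So every unmarked piece has nonpositive Euler characteristic. It follows that $2-2g\le2h-c$, which is \eqref{crit}.

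We now try all sets of at most $2g+2h-2$ pairs as the critical ones, and all crossing numbers between $0$ and $M$. For each choice we draw the segments along the sides of the triangles, if this is possible. We keep the result if it is an arc system, and we read off its words on the arcs of $G^*$. This produces a list of $n^{O(g+h)}$ maps $\varphi\colon E\to\Gamma$, each of total length $n^{O(1)}$. By Step 2 and property (b) of subsection \ref{ss:arcs}, one of them satisfies
\begin{equation}\label{hol}
\varphi(Q)=\varphi_\cP(Q)\quad\text{for all closed walks $Q$ at $o$}.
\end{equation}

\emph{Step 4.} We add the integer component. Partition $E$ into a spanning tree $S$ of $G$, a spanning tree $S^*$ of $G^*$, and a set $K$ of $2g$ edges, see \cite{Ep}. Let $Q_F$ be the path in $S^*$ from $o$ to $F$. Let $Q_e$ be the closed walk consisting of $Q_{e^-}$, the arc $e$, and the reverse of $Q_{e^+}$. The potential $x_F=\alpha_m(Q_F)^{-1}$ shows that the labelling
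$$\hat\alpha(e)=\alpha_m(Q_e)$$
belongs to the class of $\alpha_m$. By \eqref{hol}, its first component is $e\mapsto\varphi(Q_e)$ for some $\varphi$ on our list.

The second component of $\hat\alpha$ vanishes on $S^*$. On an edge of $K$ it is a signed sum of values of $m$ along a simple cycle of $G^*$, so it lies in $[-n,n]$. Its values on the tree $S$ are then determined by \eqref{deg}, and they are bounded by $n^{O(1)}$. For every $\varphi$ on the list we try all $(2n+1)^{2g}$ possibilities on $K$, and we keep the results that are admissible labellings. We obtain $n^{O(g+h)}$ labellings $\alpha$ with $\|\alpha\|=n^{O(1)}$, and $\hat\alpha$ is among them.

\emph{Step 5.} Let $\Lambda=3n\omega$. For each listed $\alpha$ we compute a minimizer $\beta$ of $\cE$ in its class, using Theorem \ref{t:lg}, part 3), and we check whether $z\circ\beta$ is a configuration. We return the lightest configuration found. By Theorem \ref{t:rel}, the class of $\hat\alpha$ yields a configuration whose weight is at most that of $m$. So the returned configuration solves \eqref{P}, and if none is found, then none exists. \qed

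\section{Two examples: an odd cycle, many faces}\label{s:ex}

The first example shows that Theorem \ref{t:disc}, part 1), needs a bipartite graph. Take a triangle $c_1c_2c_3$ and add the three paths $c_is_it_ic_{i+1}$, with indices modulo $3$. This graph can be drawn in a disc, with the three non-crossing pairs $\{s_i,t_i\}$ on the boundary. The vector $m\equiv\frac12$ satisfies \eqref{deg}. It also satisfies \eqref{cut}, since for each $i$ it carries half a unit of flow along the edge $s_it_i$ and half a unit along $s_ic_ic_{i+1}t_i$. In a configuration, a path other than the edge $s_it_i$ uses at least two vertices of the triangle, so there is at most one such path. Thus every configuration satisfies $\sum_im(s_it_i)\ge2$, while this sum equals $\frac32$ for $m\equiv\frac12$.

The second example concerns the number of faces in Theorem \ref{t:surf}.

\begin{proposition}
If the number of faces containing terminals is not restricted, it is NP-hard to decide whether a planar bipartite graph (not necessarily connected) has a configuration.
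\end{proposition}

\begin{proof}
The vertex-disjoint paths problem, with the number of pairs part of the input, is NP-complete for digraphs with an upward planar drawing \cite{AGKS}. Take such a digraph and delete the arcs entering a source $s_i$ or leaving a sink $t_i$. Replace each non-terminal vertex $v$ by an edge $v'v''$, attaching the entering arcs to $v'$ and the leaving arcs to $v''$. The resulting undirected graph $G$ is bipartite. It is planar, since the arcs entering a vertex are consecutive in an upward drawing. As the digraph is acyclic, the edges $v'v''$ form the only perfect matching of $G-R$.

Disjoint directed paths give a configuration, once the unused edges $v'v''$ are doubled. Conversely, take a configuration without cycles. Its paths have odd length, because $s_i$ and $t_i$ have different colours. Their second, fourth, \dots\ edges, together with the doubled edges, form a perfect matching of $G-R$. Hence these are the edges $v'v''$, and the paths come from disjoint directed paths.
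\end{proof}

Since the components of a graph can be treated separately, the running time in Theorem \ref{t:surf} cannot be made polynomial in $h$ unless $\mathrm P=\mathrm{NP}$.

\end{document}
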